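\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\Cyl}{\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Periodic homogenization with an interface:\\
A short proof by harmonic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a diffusion in two periodic media joined along a flat layer.
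Hairer and Manson proved that its diffusive scaling limit has constant
covariance in each half-space and an oblique drift driven by the local time on
the separating hyperplane. We give a short proof of their theorem, including
the formulas for the coefficients and the well-posedness of the limiting
martingale problem. If $K$ denotes the coefficient of the local time, then the
diffusion has harmonic coordinates within bounded distance of the map
$x\mapsto x-K|x_1|$. These are constructed with the maximum principle and
Harnack's inequality, and they reduce the theorem to averaging the bracket of
one martingale. No excursion decomposition or exit time estimate is needed.
\end{abstract}

\noindent\emph{AMS subject classifications.} 60H10, 60J60.\\
\emph{Key words.} Periodic homogenization, interface, harmonic coordinates,
local time.

\section{Introduction}\label{sec:intro}

The invariance principle for a diffusion with centered periodic drift has a
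classical proof in two steps \cite{BLP}. One adds a bounded corrector to the
coordinates so as to obtain a martingale, and one averages the bracket of this
martingale. When two periodic media meet along an interface, the first step
fails in general, because the limit is not a martingale. Hairer and Manson
showed that it is a skew Brownian motion in dimension one \cite{HM1}, and that
in higher dimensions it can also slide along the interface at a rate
proportional to its local time \cite{HM}.

The proof in \cite{HM}, which is the only one known to us in several
dimensions, corrects the drift away from the interface and treats the interface
by the method of Freidlin and Wentzell \cite{FW}. This requires occupation time
bounds, as well as the exit probabilities from a wide slab and the first two
moments of the exit point. These are obtained from several embedded Markov
chains, together with comparison and coupling arguments.

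The purpose of this article is to show that the classical proof goes through
once the linear coordinates are replaced by piecewise linear ones. If the limit
$\bar X$ has drift $K\,dL$, then $\bar X-K|\bar X_1|$ is a martingale by
Tanaka's formula. We therefore look for a bounded corrector to $x-K|x_1|$. It
has to solve a Poisson equation whose right-hand side is supported near the
interface, and the condition for this equation to have a bounded solution turns
out to be exactly the formula for $K$ found in \cite{HM}. The normal and
tangential components of $K$ thus come from the same computation, and tightness
is immediate. The same change of variables turns the limiting martingale
problem into an equation without drift.

Most of the ingredients have a history. Harmonic coordinates are a standard
tool in homogenization; see, for example, \cite{Koz}. For operators in
divergence form with an interface, correctors to piecewise linear functions
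were used by Blanc, Le Bris and Lions \cite{BLL}, Josien \cite{Jos}, and Josien
and Raithel \cite{JR}. Zhang \cite{Zha} applied that approach to the elliptic
equation of the present model, after reducing it to divergence form by means of
the exponential asymptotics of the invariant measure proved in \cite{HM}. Yu
and Zhang \cite{YZ} later gave an analytic proof of those asymptotics. Like
them, we divide the invariant density by the periodic one, but we need no rate
of convergence and do not prove one. The solvability criterion in
Lemma~\ref{lem:poisson} has counterparts in the potential theory of recurrent
chains \cite{Nev} and in the work of Pettersson and Piatnitski \cite{PP} on
cylinders with two periodic ends. We prove it directly by the vanishing
discount argument familiar from ergodic control \cite{AL}. The proof of
Lemma~\ref{lem:ends} is a classical use of Harnack's inequality; compare
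\cite{GS,Mos}. Finally, removing a local time by a piecewise linear map and
then applying Nakao's theorem is the device of Harrison and Shepp \cite{HS}.
Martingale characterizations have also been used for random walks with a
membrane, by Iksanov and Pilipenko \cite{IP} and, with a drift along the
membrane, by Bogdanskii, Pavlyukevich and Pilipenko \cite{BPP}.

We work under the assumptions of \cite{HM}. Let $B$ be a standard Wiener
process in $\R^d$ and let
\begin{equation}\label{e:model}
dX^\eps=\eps^{-1}b(X^\eps/\eps)\,dt+dB(t),\qquad X^\eps(0)=x .
\end{equation}
Here $b$ is a smooth vector field of period one in $x_2,\dots,x_d$. For some
$\eta>0$, it agrees on $\{\pm x_1>\eta\}$ with smooth vector fields $b_\pm$ of
period one in all variables. We write $X$ for the process with $\eps=1$, and
\[
\CL=\tfrac12\Delta+b\cdot\nabla,\qquad \CL_\pm=\tfrac12\Delta+b_\pm\cdot\nabla .
\]
The invariant probability measure of $\CL_\pm$ on $\T^d$ is denoted by
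$\mu_\pm$, and we assume that $\int b_\pm\,d\mu_\pm=0$.

Section~\ref{sec:main} states the theorem. In Section~\ref{sec:coeff} we
express its coefficients in the form that is needed in Section~\ref{sec:harm}
to construct the harmonic coordinates. Section~\ref{sec:limit} describes the
limit points of $X^\eps$, and Section~\ref{sec:unique} proves uniqueness and
concludes.

\subsection{Notation and standard facts}

Functions on the cylinder $\Cyl=\R\times\T^{d-1}$ are identified with their
periodic lifts to $\R^d$, and $X$ is regarded as a process on $\Cyl$ when we
discuss recurrence and invariant measures. We set $\I_R=[-R,R]\times\T^{d-1}$
and $\mu(f)=\int f\,d\mu$. For a vector-valued function $g$, the matrix
$\nabla g$ has entries $(\nabla g)_{ij}=\partial_jg_i$. The bracket
$\langle Z\rangle$ of a vector-valued local martingale is the matrix
$(\langle Z_i,Z_j\rangle)$, and $A:\nabla^2f=\sum_{i,j}A_{ij}\partial_i\partial_jf$.

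We use basic stochastic calculus \cite{RY}, as well as interior regularity and
Schauder estimates, the maximum principles and Harnack's inequality for
elliptic equations with smooth coefficients \cite{GT}. Beyond these, we rely on
three classical results.
\begin{itemize}
\item[(F1)] The measure $\mu_\pm$ has a smooth positive density $m_\pm$. If $f$
is smooth on $\T^d$ and $\mu_\pm(f)=0$, then $\CL_\pm v=f$ has a smooth
solution on $\T^d$, unique up to a constant \cite{BLP}.
\item[(F2)] An elliptic diffusion with smooth coefficients on $\Cyl$ that hits
a fixed compact set almost surely from every starting point has a nonzero
$\sigma$-finite invariant measure. This measure is unique up to a factor and is
finite on compact sets \cite{Kha}.
\item[(F3)] If $\sigma\colon\R\to\R$ has bounded variation and
$\inf\sigma>0$, then pathwise uniqueness holds for the scalar equation
$dZ=\sigma(Z)\,dW$ \cite{Nak}.
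\end{itemize}

\section{The main result}\label{sec:main}

We begin with the objects that enter the statement. By (F1), there are periodic
correctors $g_\pm\colon\T^d\to\R^d$ with $\CL_\pm g_\pm=-b_\pm$ and
$\mu_\pm(g_\pm)=0$. The effective diffusion matrices are
\[
D^\pm=\int_{\T^d}(I+\nabla g_\pm)(I+\nabla g_\pm)^T\,d\mu_\pm .
\]
They are positive definite, since for $\xi\ne0$ the field
$\xi+\nabla(\xi\cdot g_\pm)$ has Lebesgue mean $\xi$ and so does not vanish
identically. Fix any smooth $g\colon\Cyl\to\R^d$ equal to $g_\pm$ on
$\{\pm x_1>\eta\}$, and put
\[
y(x)=x+g(x),\qquad \tilde b=\CL y=b+\CL g .
\]
Then $y_1$, $\nabla y$ and $\tilde b$ are functions on $\Cyl$, and $\tilde b$
is supported in $\I_\eta$.

The process $X$ hits $\I_\eta$ almost surely. Indeed, $y_1(X)$ stopped at the
hitting time is a local martingale bounded on one side, so it converges. On the
event that $\I_\eta$ is never hit, $X_1$ therefore stays bounded. This has
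probability zero, because $b$ is bounded while the increments
$B_1(n+1)-B_1(n)$ are not. Let $\mu$ be the invariant measure given by (F2).
Integrating Dynkin's formula against $\mu$ gives
\begin{equation}\label{e:inv}
\mu(\CL\phi)=0\qquad\text{for all }\phi\in\CC_c^\infty(\Cyl).
\end{equation}
Hence $\mu$ has a smooth density $m$ with $\CL^*m=0$, and $m>0$ by Harnack's
inequality.

Proposition~\ref{prop:coeff} will show that the limits
\[
q_\pm=\lim_{k\to\pm\infty}\mu\bigl([k,k+1]\times\T^{d-1}\bigr)
\]
exist in $(0,\infty)$. We normalize $\mu$ so that $q_++q_-=1$ and define, for
$j=2,\dots,d$,
\begin{equation}\label{e:coeff}
p_\pm=\frac{q_\pm D^\pm_{11}}{q_+D^+_{11}+q_-D^-_{11}},\qquad
\alpha_j=2\Bigl(\frac{p_+}{D^+_{11}}+\frac{p_-}{D^-_{11}}\Bigr)\mu(\tilde b_j).
\end{equation}
These are collected in the vector $K=(p_+-p_-,\alpha_2,\dots,\alpha_d)$.

Let $\D(\bar\CL)$ be the set of functions $f\colon\R^d\to\R$ whose restrictions
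to the two closed half-spaces $\{\pm x_1\ge0\}$ are smooth, and whose one-sided
derivatives $\partial_1^\pm f$ satisfy
\begin{equation}\label{e:glue}
p_+\partial_1^+f-p_-\partial_1^-f+\sum_{j=2}^d\alpha_j\partial_jf=0
\qquad\text{on }\{x_1=0\}.
\end{equation}
We set $\bar\CL f=\frac12D^+:\nabla^2f$ on $\{x_1>0\}$ and
$\bar\CL f=\frac12D^-:\nabla^2f$ on $\{x_1\le0\}$. A continuous process
$\bar X$ solves the martingale problem for $\bar\CL$ if
$f(\bar X(t))-\int_0^t\bar\CL f(\bar X(s))\,ds$ is a local martingale for every
$f\in\D(\bar\CL)$. The following is Theorem~2.4 of \cite{HM}.

\begin{theorem}\label{thm:main}
For every $x\in\R^d$, the martingale problem for $\bar\CL$ has a solution
$\bar X$ starting at $x$, unique in law, and $X^\eps$ converges in law to
$\bar X$ in $\CC(\R_+,\R^d)$ as $\eps\to0$. Moreover, for any $d\times d$
matrices $M_\pm$ with $M_\pm M_\pm^T=D^\pm$, there is a standard Wiener process
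$W$ such that
\begin{equation}\label{e:sde}
d\bar X=\one_{\bar X_1\le0}\,M_-\,dW+\one_{\bar X_1>0}\,M_+\,dW+K\,dL,
\end{equation}
where $L$ is the symmetric local time of $\bar X_1$ at zero.
\end{theorem}

\begin{remark}
One may prefer to admit only compactly supported test functions for which
$\bar\CL f$ is continuous, so that no convention on $\{x_1=0\}$ is needed. This
gives the same solutions; see Remark~\ref{rem:domain}.
\end{remark}

The idea of the proof can be seen in an example from \cite{HM}. Let $d=2$ and
$b(x)=(0,\beta(x_1))$ with $\beta$ compactly supported, so that
$K=(0,\int\beta)$. The map
\[
U(x)=\Bigl(x_1,\;x_2-\int_\R|x_1-s|\,\beta(s)\,ds\Bigr)
\]
satisfies $\CL U=0$, and it differs from $x-K|x_1|$ by a bounded function. We
will construct such a map for every $b$.

\section{Computation of the interface coefficients}\label{sec:coeff}

In this section we show that $q_\pm$ exist and write $K$ as a ratio of two
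integrals. The denominator involves a smoothed version of $|x_1|$. Let $\rho$
be the convolution of $\one_{[-1/2,1/2]}$ with a smooth even probability
density supported in $[-\frac12,\frac12]$, and let $\theta=\rho*|\cdot|$. Then
\[
\sum_{n\in\Z}\rho(s+n)=1,\qquad \theta''=2\rho,\qquad |\theta'|\le1,\qquad
\theta(s)=|s|\ \text{ for }|s|\ge1 .
\]
For $k\in\Z$, we define a function on $\Cyl$ by $\theta_k=\theta(y_1-k)$. By
the chain rule,
\begin{equation}\label{e:Ltheta}
\CL\theta_k=\theta'(y_1-k)\,\tilde b_1+w_k,\qquad
w_k=\rho(y_1-k)\,|\nabla y_1|^2\ge0 .
\end{equation}
In particular, $\CL\theta_k$ has compact support.

\begin{proposition}\label{prop:coeff}
There are $q_\pm\in(0,\infty)$ such that $m/m_\pm\to q_\pm$ uniformly as
$x_1\to\pm\infty$. The number $\kappa=\mu(\CL\theta_0)$ is positive, and
\begin{equation}\label{e:K}
K=\mu(\tilde b)/\kappa .
\end{equation}
\end{proposition}

Since $m_\pm$ has integral one over each cell, these $q_\pm$ are the limits
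introduced in Section~\ref{sec:main}. We first prove a lemma, which will be
used again in the next section. By reflection, it also applies as
$x_1\to-\infty$.

\begin{lemma}\label{lem:ends}
Let $c$ be a smooth periodic vector field. Suppose that $h$ is bounded below
and solves $\frac12\Delta h+c\cdot\nabla h=0$ on $(R,\infty)\times\T^{d-1}$.
Then $h$ tends uniformly to a limit in $(-\infty,\infty]$ as $x_1\to\infty$. If
the limit is finite, then $\nabla h\to0$.
\end{lemma}

\begin{proof}
Let $a=\liminf_{x_1\to\infty}h$, which we may assume to be finite, and let
$\delta>0$. The solution $h-a+\delta$ is positive for large $x_1$, and it is at
most $2\delta$ along a sequence of points tending to infinity. By Harnack's
inequality, it is eventually at most $C\delta$ on the cross-sections
$\{r\}\times\T^{d-1}$ through these points, with $C$ depending only on $c$ and
$d$. By the maximum principle, the same bound holds between these
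cross-sections. Since $\delta$ is arbitrary, $h\to a$. The interior gradient
estimate for $h-a$ then gives $\nabla h\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coeff}]
We start with any normalization of $\mu$; the ratio in \eqref{e:K} does not
depend on it. On $\{\pm x_1>\eta\}$, both $m$ and $m_\pm$ are annihilated by
$\CL_\pm^*$. The positive function $h=m/m_\pm$ therefore solves
\[
\tfrac12\Delta h+(\nabla\log m_\pm-b_\pm)\cdot\nabla h=0
\]
there, and by Lemma~\ref{lem:ends} it has a limit $q_\pm\in[0,\infty]$.

The function $\theta_{k+1}-2\theta_k+\theta_{k-1}$ vanishes where
$|y_1-k|\ge2$, so it has compact support. By \eqref{e:inv}, the sequence
$k\mapsto\mu(\CL\theta_k)$ is affine on $\Z$. By \eqref{e:Ltheta}, it is
bounded below by $-\mu(|\tilde b_1|)$. It is therefore constant and equal to
$\kappa$. When $\pm k$ is large, $\theta'(y_1-k)=\mp1$ on the support of
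$\tilde b_1$, so that
\begin{equation}\label{e:flux}
\int_\Cyl w_k\,m\,dx=\kappa\pm\mu(\tilde b_1).
\end{equation}
The support of $w_k$ lies within bounded distance of $\{x_1=k\}$, where
$g=g_\pm$ for such $k$. Cutting $\Cyl$ into unit cells and using
$\sum_n\rho(\cdot+n)=1$, we find
\[
\int_\Cyl w_k\,m_\pm\,dx=\int_{\T^d}|e_1+\nabla g_{\pm,1}|^2\,d\mu_\pm=D_{11}^\pm>0 .
\]
Consequently, the left side of \eqref{e:flux} is positive and tends to
$q_\pm D^\pm_{11}$ as $k\to\pm\infty$. The right side is finite and does not
depend on $k$, so
\[
q_\pm D^\pm_{11}=\kappa\pm\mu(\tilde b_1)\in(0,\infty).
\]
Adding these two identities gives $2\kappa=q_+D^+_{11}+q_-D^-_{11}>0$.
Subtracting them gives $p_+-p_-=\mu(\tilde b_1)/\kappa$. Finally, when
$q_++q_-=1$, the factor multiplying $\mu(\tilde b_j)$ in \eqref{e:coeff} equals
$(q_++q_-)/\kappa=1/\kappa$. This proves \eqref{e:K}.
\end{proof}

\section{Construction of the harmonic coordinates}\label{sec:harm}

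Define
\[
\Phi(x)=x-K|x_1|,\qquad \Phi_\pm=I\mp Ke_1^T ,
\]
so that $\Phi(x)=\Phi_\pm x$ when $\pm x_1\ge0$. The matrix $\Phi_\pm$ fixes
the hyperplane $\{x_1=0\}$ pointwise and multiplies the first coordinate by
$1\mp K_1=2p_\mp>0$. Thus $\Phi$ is a positively homogeneous, bi-Lipschitz
bijection of $\R^d$ that preserves the sign of $x_1$. Our goal in this section
is the following statement.

\begin{proposition}\label{prop:harm}
There is a smooth map $U\colon\R^d\to\R^d$ such that $\CL U=0$ and $U-\Phi$ is
bounded. Its derivative is a bounded function on $\Cyl$, and
\begin{equation}\label{e:gradU}
\nabla U-\Phi_\pm(I+\nabla g_\pm)\to0\qquad\text{uniformly as }x_1\to\pm\infty .
\end{equation}
\end{proposition}

It rests on a solvability criterion for the Poisson equation on the cylinder.

\begin{lemma}\label{lem:poisson}
If $f\in\CC_c^\infty(\Cyl)$ and $\mu(f)=0$, then $\CL u=-f$ has a bounded
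smooth solution on $\Cyl$, and $\nabla u\to0$ as $|x_1|\to\infty$.
\end{lemma}

\begin{proof}
For $\lambda\in(0,1]$, let
$u_\lambda(x)=\E_x\int_0^\infty e^{-\lambda t}f(X(t))\,dt$. This is a bounded
smooth solution of $\lambda u_\lambda-\CL u_\lambda=f$. Since $\mu$ is
invariant, $u_\lambda\in L^1(\mu)$ and $\mu(u_\lambda)=\mu(f)/\lambda=0$.
Choose $R\ge\eta$ such that $f$ is supported in $\I_R$, and let $\tau$ be the
hitting time of $\I_R$, which is almost surely finite. The strong Markov
property gives
\[
u_\lambda(x)=\E_x\bigl[e^{-\lambda\tau}u_\lambda(X(\tau))\bigr].
\]
This has two consequences. First, $N_\lambda=\sup|u_\lambda|$ is attained in
$\I_R$. Second, $u_\lambda$ has a zero in $\I_R$. Otherwise it would have a
strict sign on this connected set, hence on all of $\Cyl$, contrary to
$\mu(u_\lambda)=0$.

Suppose that $N_\lambda\to\infty$ along a sequence $\lambda\to0$. By the
interior Schauder estimates, a subsequence of $u_\lambda/N_\lambda$ converges
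in $\CC^2_{\mathrm{loc}}$ to a function $v$ with $\CL v=0$ and $|v|\le1$. As
$\I_R$ is compact, $|v|$ takes both values $0$ and $1$ there. This contradicts
the strong maximum principle.

Hence $N_\lambda$ stays bounded as $\lambda\to0$. By the same estimates, a
subsequence of $u_\lambda$ converges to a bounded solution of $\CL u=-f$, which
is smooth. Lemma~\ref{lem:ends} shows that $\nabla u\to0$ at both ends.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:harm}]
The function $f=\CL(y-K\theta_0)=\tilde b-K\,\CL\theta_0$ has compact support
in $\Cyl$, and \eqref{e:K} says that $\mu(f)=0$. Let $u$ be given by
Lemma~\ref{lem:poisson}, applied to each component, and set
\[
U=y-K\theta_0+u .
\]
Then $\CL U=0$, and $U-\Phi$ is bounded because $y-x$, $\theta_0-|x_1|$ and $u$
are. When $\pm x_1$ is large, $U=\Phi_\pm(x+g_\pm)+u$, which gives
\eqref{e:gradU} and the boundedness of $\nabla U$.
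\end{proof}

\section{Tightness and description of the limit points}\label{sec:limit}

Let $A^\pm=\Phi_\pm D^\pm\Phi_\pm^T$. Put $A(z)=A^+$ for $z_1>0$ and $A(z)=A^-$
for $z_1\le0$. These matrices are positive definite, and
$A(x/\eps)=A(x)=A(\Phi(x))$. We will characterize the limit by the following
property of a continuous process $\bar X$:
\begin{equation}\label{e:char}
Z=\Phi(\bar X)\ \text{ is a local martingale with }\
\langle Z\rangle(t)=\int_0^tA(Z(s))\,ds .
\end{equation}

\begin{proposition}\label{prop:limit}
Every sequence $\eps\to0$ has a subsequence along which $X^\eps$ converges in
law to a process $\bar X$ that starts at $x$ and satisfies \eqref{e:char}.
\end{proposition}

Set $Z^\eps=\eps U(X^\eps/\eps)$. By Proposition~\ref{prop:harm} and It\^o's
formula,
\begin{equation}\label{e:Zeps}
dZ^\eps=\nabla U(X^\eps/\eps)\,dB,\qquad
\sup_{t\ge0}\,\bigl|X^\eps(t)-\Phi^{-1}(Z^\eps(t))\bigr|\le C\eps .
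\end{equation}
Since $\nabla U$ is bounded and $\Phi^{-1}$ is Lipschitz, it follows that
\begin{equation}\label{e:moment}
\E|X^\eps(t)-x|\le C(\sqrt t+\eps).
\end{equation}
The bracket of $Z^\eps$ is handled by the next lemma.

\begin{lemma}\label{lem:average}
Let $f_\pm$ be smooth functions on $\T^d$ with $\mu_\pm(f_\pm)=0$. Let $f$ be a
bounded measurable function on $\Cyl$ such that $f-f_\pm\to0$ uniformly as
$x_1\to\pm\infty$. Then, for every $t\ge0$,
\begin{equation}\label{e:average}
\lim_{\eps\to0}\E\Bigl|\int_0^tf(X^\eps(s)/\eps)\,ds\Bigr|=0 .
\end{equation}
\end{lemma}

\begin{proof}
If $v$ is a smooth function on $\Cyl$ with bounded gradient, then It\^o's
formula gives
\[
\int_0^t(\CL v)(X^\eps/\eps)\,ds
=\eps^2\bigl(v(X^\eps(t)/\eps)-v(x/\eps)\bigr)
-\eps\int_0^t\nabla v(X^\eps/\eps)\cdot dB .
\]
By \eqref{e:moment} and It\^o's isometry, both terms on the right are $O(\eps)$
in $L^1$. So \eqref{e:average} holds for $\CL v$.

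Every $\phi\in\CC_c^\infty(\Cyl)$ is of this form. Indeed, with
$c=\mu(\phi)/\kappa$, Lemma~\ref{lem:poisson} applies to $\phi-c\,\CL\theta_0$
and yields $\phi=\CL(c\,\theta_0-u)$. It follows that \eqref{e:average} holds
for every bounded measurable $f$ vanishing at infinity, since for each
$\delta>0$ we have $|f|\le\delta+\phi$ with some $\phi\in\CC_c^\infty(\Cyl)$.

In the general case, use (F1) to solve $\CL_\pm v_\pm=f_\pm$ on $\T^d$, and let
$v$ be a smooth function on $\Cyl$ equal to $v_\pm$ on $\{\pm x_1>\eta\}$. Then
$\nabla v$ is bounded and $f-\CL v$ vanishes at infinity, so the two previous
cases give the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
The brackets
\[
Q^\eps(t)=\langle Z^\eps\rangle(t)=\int_0^t(\nabla U\,\nabla U^T)(X^\eps/\eps)\,ds
\]
are uniformly Lipschitz in $t$. By the Burkholder--Davis--Gundy inequality,
$\E|Z^\eps(t)-Z^\eps(s)|^4\le C|t-s|^2$, and $Z^\eps(0)\to\Phi(x)$. Hence the
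pairs $(Z^\eps,Q^\eps)$ are tight. By \eqref{e:Zeps}, a subsequence of
$(X^\eps,Z^\eps,Q^\eps)$ converges in law to a triple $(\bar X,Z,Q)$ with
$\bar X(0)=x$ and $Z=\Phi(\bar X)$. By Skorokhod's representation theorem, we
may assume that the convergence is almost sure. The fourth moment bound allows
the martingale property of $Z^\eps$ and $Z^\eps(Z^\eps)^T-Q^\eps$ to pass to
the limit, so $Z$ is a martingale with bracket $Q$.

By \eqref{e:gradU} and the definition of $A^\pm$, Lemma~\ref{lem:average}
applies to the entries of $\nabla U\,\nabla U^T-A$. Therefore, for every $t$,
\begin{equation}\label{e:Q}
\int_0^tA(X^\eps(s))\,ds\to Q(t)\qquad\text{in probability.}
\end{equation}
In particular, $dQ_{11}\ge\min(A^+_{11},A^-_{11})\,dt$. The occupation times
formula gives $\int_0^\infty\one_{Z_1=0}\,dQ_{11}=0$, so almost surely
$Z_1(s)\ne0$ for almost every $s$. At such times, $A$ is continuous at
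$\bar X(s)$, and $A(X^\eps(s))\to A(\bar X(s))=A(Z(s))$. Dominated convergence
in \eqref{e:Q} now gives $Q(t)=\int_0^tA(Z(s))\,ds$.
\end{proof}

\section{Uniqueness for the martingale problem and the equation with local time}
\label{sec:unique}

It remains to show that \eqref{e:char} determines the law of $\bar X$, and to
translate it into the two descriptions given in Theorem~\ref{thm:main}. As in
the last proof, the occupation times formula shows that a process satisfying
\eqref{e:char} spends zero Lebesgue time on $\{x_1=0\}$.

\begin{lemma}\label{lem:unique}
For a given starting point, at most one law satisfies \eqref{e:char}.
\end{lemma}

\begin{proof}
Let $\Sigma(z)$ be the lower triangular matrix with positive diagonal such that
$\Sigma(z)\Sigma(z)^T=A(z)$. It depends only on whether $z_1>0$. By L\'evy's
theorem, $V=\int\Sigma(Z)^{-1}dZ$ is a standard Wiener process, and
$dZ=\Sigma(Z)\,dV$. The first line of this system is a closed equation for
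$Z_1$, driven by $V_1$, whose coefficient is a positive step function. It has
pathwise uniqueness by (F3). The other lines express $Z_2,\dots,Z_d$ as
stochastic integrals of functions of $Z_1$. The system thus has pathwise
uniqueness, and hence uniqueness in law by the Yamada--Watanabe theorem
\cite[Chapter IX]{RY}.
\end{proof}

\begin{lemma}\label{lem:mp}
A continuous process solves the martingale problem for $\bar\CL$ if and only if
it satisfies \eqref{e:char}.
\end{lemma}

\begin{proof}
Let $f$ be smooth on both closed half-spaces and write $f=F\circ\Phi$. On
$\{x_1=0\}$ we have $\partial_jf=\partial_jF$ for $j\ge2$, and
\[
\partial_1^\pm f=2p_\mp\,\partial_1^\pm F\mp\sum_{j\ge2}\alpha_j\partial_jF .
\]
The left side of \eqref{e:glue} therefore equals
$2p_+p_-(\partial_1^+F-\partial_1^-F)$. So $f\in\D(\bar\CL)$ if and only if
$F\in\CC^1(\R^d)$, and in that case
$\bar\CL f=(\frac12A:\nabla^2F)\circ\Phi$.

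If $\bar X$ solves the martingale problem, the choices $F(z)=z_i$ and
$F(z)=z_iz_j$ give \eqref{e:char}. Conversely, assume \eqref{e:char} and let
$f\in\D(\bar\CL)$. Since $\nabla F$ is locally Lipschitz, the mollifications of
$F$ converge to $F$ in $\CC^1_{\mathrm{loc}}$, and their Hessians are locally
uniformly bounded and converge to $\nabla^2F$ off $\{z_1=0\}$. As $Z$ spends no
time on this hyperplane, It\^o's formula passes to the limit and gives
\[
df(\bar X)=\nabla F(Z)\cdot dZ+\bar\CL f(\bar X)\,dt .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:limit} and Lemma~\ref{lem:unique}, exactly one law
with starting point $x$ satisfies \eqref{e:char}, and $X^\eps$ converges to it.
By Lemma~\ref{lem:mp}, it is the unique solution of the martingale problem.

We turn to \eqref{e:sde}. We have $\bar X=Z+K|\bar X_1|$, and
$|\bar X_1|=\max\{Z_1/(2p_-),-Z_1/(2p_+)\}$ is a convex function of $Z_1$, so
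$\bar X$ is a semimartingale. With $\sgn0=0$, Tanaka's formula for the
symmetric local time reads $d|\bar X_1|=\sgn(\bar X_1)\,d\bar X_1+dL$. Hence
\[
J\,d\bar X=dZ+K\,dL,\qquad J=I-\sgn(\bar X_1)\,Ke_1^T .
\]
The matrix $J$ equals $\Phi_\pm$ when $\pm\bar X_1>0$, and it equals $I$ on the
set $\{\bar X_1=0\}$, which carries $dL$. Multiplying by $J^{-1}$, we obtain
\[
d\bar X=J^{-1}dZ+K\,dL .
\]
Let $M=\one_{\bar X_1\le0}M_-+\one_{\bar X_1>0}M_+$ and
$W=\int M^{-1}J^{-1}dZ$. Whenever $\bar X_1\ne0$, and thus at almost every
time, $A(Z)=JM(JM)^T$. So $W$ is a standard Wiener process by L\'evy's theorem,
and \eqref{e:sde} follows.
\end{proof}

\begin{remark}\label{rem:domain}
To deduce \eqref{e:char}, it is enough to use compactly supported
$f\in\D(\bar\CL)$ for which $\bar\CL f$ is continuous. For every
$F\in\CC_c^\infty(\R^d)$, one such function is $f=\tilde F\circ\Phi$, where
\[
\tilde F=F+\frac{(z_1\vee0)^2}{2A^+_{11}}\,(A^--A^+):\nabla^2F .
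\]
Taking $F=z_i$ on large balls shows that $Z$ is a local martingale. Taking
$F=z_iz_j$ on large balls, we have $\frac12A:\nabla^2\tilde F=A^-_{ij}$ there,
and the It\^o--Tanaka formula gives
\[
d\langle Z_i,Z_j\rangle
+\frac{A^-_{ij}-A^+_{ij}}{A^+_{11}}\,\one_{Z_1>0}\,d\langle Z_1,Z_1\rangle
=A^-_{ij}\,dt .
\]
The case $i=j=1$ shows that $d\langle Z_1,Z_1\rangle=A^+_{11}\,dt$ on
$\{Z_1>0\}$. Substituting this back gives \eqref{e:char}.
\end{remark}

\end{document}
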